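# The Grothendieck–Teichmüller Group Is the Automorphism Group of a Combinatory Algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** The closed terms of Hasegawa's braided λ-calculus form a combinatory algebra, which is a set with one binary operation. Braids are erased whenever closed terms are substituted for variables. We prove that this one operation nevertheless determines the braids and the operad of open terms, and we compute the ambiguity that remains. For the profinite completion of the calculus modulo $\beta$, the group of all automorphisms of application is the profinite Grothendieck–Teichmüller group $\widehat{GT}$. In particular, the absolute Galois group of $\mathbb Q$ acts faithfully on an algebra of λ-terms. Modulo $\beta\eta$, the group $\widehat{GT}$ is the quotient of the automorphism group by the automorphisms coming from the internal operad. Over $\mathbb Q$, the isomorphisms between the braided calculus and a λ-calculus of chord diagrams are the Drinfeld associators, which also classify the solutions of Hasegawa's extensionality axioms. These results follow from two reconstruction theorems that hold for a general class of exchange rules.

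## 1 Introduction

A combinatory algebra has a single primitive operation, application, and the rest of the λ-calculus has to be rebuilt from it. Hasegawa [Has23] showed how to rebuild variables in the planar, linear, braided and classical cases. Every extensional algebra carries an *internal operad*, whose $n$-ary operations serve as terms with $n$ free variables. The construction starts from chosen combinators. We determine, for term algebras, how much of the outcome depends on that choice.

### 1.1 Braids and Closed Terms

In the braided λ-calculus [Has21], each exchange of variables is recorded by a braid. Substituting a closed term for a variable deletes its strand. Hence the two crossings $\mathbf C^+$ and $\mathbf C^-$ induce the same ternary function on closed terms, and operads of polynomial functions contain no trace of braiding. Internal operads retain the braids because they take $\mathbf B,\mathbf C^\pm,\mathbf I$ as additional data. Two questions arise.

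1. Does application alone determine the braids and the internal operad?
2. Which choices of $\mathbf B,\mathbf C^\pm,\mathbf I$ satisfy the extensionality axioms of [Has23]?

### 1.2 Application Determines the Operad

We describe a system of exchange rules by an operad in groupoids $\mathcal G$, called an *exchange operad*. Examples are parenthesized braids $\mathsf{PaB}$, their profinite and rational completions $\widehat{\mathsf{PaB}}$ and $\mathsf{PaB}_{\mathbb Q}$, and parenthesized chord diagrams $\mathsf{PaCD}$. Each $\mathcal G$ has a λ-calculus. Its closed terms modulo $\beta$ and $\beta\eta$ form applicative structures $\Lambda(\mathcal G)$ and $\Lambda^\eta(\mathcal G)$, and $\mathsf{PaB}$ gives Hasegawa's calculus.

Throughout, a *homomorphism* of applicative structures is any map that preserves application. It need not preserve a constant or a topology. Our two general results are the following.

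- The isomorphisms $\Lambda(\mathcal G)\to\Lambda(\mathcal H)$ are exactly those induced by isomorphisms $\mathcal G\to\mathcal H$ (Theorem 4.3).
- Every isomorphism $\Lambda^\eta(\mathcal G)\to\Lambda^\eta(\mathcal H)$ extends to the operads of open terms. The extension lies over an isomorphism $\mathcal G\to\mathcal H$, which is unique up to an inner automorphism (Theorem 5.5).

This answers the first question. Together with Drinfeld's description of the symmetries of braids, it gives
$$\operatorname{Aut}\big(\Lambda(\widehat{\mathsf{PaB}}),\,\cdot\,\big)\;\cong\;\widehat{GT}\;\supseteq\;\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q).$$
The algebra on the left can be defined inside the λ-calculus. It is the inverse limit of the quotients of the braided term algebra that have finitely many elements over each linear term (Proposition 6.3).

The answer to the second question is that, up to a change of the open term $x\,y$, the extensionality axioms are the pentagon and hexagon equations (Corollary 6.4).

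### 1.3 Related Work

The operadic view of the λ-calculus is due to Hyland [Hyl17] in the classical case. Hasegawa [Has23] developed the substructural cases, building on Tomita [Tom21], and Hasegawa and Lechenne [HL24] added twists and traces. Recent work treats combinatory completeness in multicategories [KNRS25] and models of the linear and planar calculi [DF26, Nes26]. These papers axiomatize and represent models. They do not classify the structures carried by a fixed application, and we know of no earlier link between the λ-calculus and $\widehat{GT}$.

Drinfeld [Dri90] introduced $GT$ as the group of universal changes of the associativity and braiding constraints of a braided category. Bar-Natan [BN98], Fresse [Fre17] and Horel [Hor17] expressed it through automorphisms of parenthesized braids; see [CR24] for a survey. We quote these identifications. The existence of a $GT$-action on terms is an instance of Drinfeld's idea. Our contribution is the converse, that the whole operad can be recovered from one binary operation on a set.

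The group $\widehat{GT}$ also acts on completions of Thompson-like groups [LS97, FKS12], and it governs the automorphisms of profinite braid groups [MN22]. In the graphical reading of linear terms [Zei16], a $\beta$-step unzips an edge. Our result on chord diagrams is therefore a relative of the homomorphic expansions of knotted trivalent graphs of Bar-Natan and Dancso [BD13].

We borrow bracketed contexts from Lambek [Lam61], permutators from Böhm's separation argument (see [Bar84, Ch. 10]), and combing from Artin [Art47]. The encoding of open terms by closed terms $\lambda f\vec x.\,f\,M$ is the one used in [Has23].

### 1.4 Organization of This Paper

Section 2 shows where the pentagon occurs in combinatory logic. Section 3 sets up the calculi. Sections 4 and 5 prove the reconstruction theorems for $\beta$ and $\beta\eta$. Section 6 specializes them to braids and chord diagrams, and Section 7 lists open problems. Normalization is proved in Appendix A.

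## 2 Motivating the Grothendieck–Teichmüller Group

For a pure braid $s$ on three strands, consider the braided term
$$\mathbf B_s=\lambda xyz.\,[s]\,x\,(y\,z).$$
It satisfies $\mathbf B_s\,X\,Y\,Z=X\,(Y\,Z)$ for all closed $X,Y,Z$, so the defining equation of $\mathbf B$ says nothing about $s$.

Suppose that deleting any one strand makes $s$ trivial, and put $\mathbf B_s$ into Hasegawa's axiom
$$(\mathbf B\,\mathbf B)\circ\mathbf B=(\mathbf C\,\mathbf B\,\mathbf B)\circ(\mathbf B\circ\mathbf B).$$
Both sides reduce to $\lambda xyzw.\,[r]\,x\,(y\,(z\,w))$ for some braid $r$. Comparing the two braids gives
$$s^{12,3,4}\,s^{1,2,34}=s^{1,2,3}\,s^{1,23,4}\,s^{2,3,4},$$
where the superscripts indicate doubled or added strands. This is Drinfeld's pentagon equation.

So one expects elements of $\widehat{GT}$ to give automorphisms of a completed calculus. The difficulty is to show that there are no others. An arbitrary automorphism could send $\mathbf B$ to an $\eta$-expansion with braids at any depth. Modulo $\beta$ we will exclude this. Modulo $\beta\eta$ it does happen, and even $\mathbf I$ can move (Example 5.6). We will show that all such behaviour comes from changing the open term $x\,y$ without changing its closed instances.

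## 3 λ-calculi over Exchange Operads

### 3.1 Exchange Operads

A *context* on a finite set of variables is a fully bracketed word in which each variable occurs once. Brackets associate to the left, and the empty context $\varepsilon$ is a unit for juxtaposition. A nonempty context is thus a linear term built by application alone. A *comb* is a context $\ell=x_1x_2\cdots x_n$ with $n\ge1$. Contexts form a symmetric operad under substitution $o[p/x]$. We write $o\backslash x$ for $o[\varepsilon/x]$.

**Definition 3.1.** An *exchange operad* is a symmetric operad in groupoids $\mathcal G$ such that:

- its operad of objects is the operad of contexts;
- any two contexts on the same variables are isomorphic;
- contexts with at most one variable have only identity automorphisms.

A *morphism* of exchange operads is an operad morphism that is the identity on objects.

Thus arrows can be renamed and substituted into one another, and substitution $g[h/x]$ is a functor of $(g,h)$. We write $g;h$ for composition in diagrammatic order, and $o$ or $1$ for the identity arrow of $o$. We put $g\otimes h=(xy)[g/x,h/y]$ and $g\backslash x=g[\varepsilon/x]$.

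Every arrow $g:o\backslash x\to o'\backslash x$ has a *lift* $\tilde g:o\to o'$ with $\tilde g\backslash x=g$. Indeed, choose $k:o\to x(o\backslash x)$ and $k':o'\to x(o'\backslash x)$, and take
$$\tilde g=k\,;\,\big(x\otimes((k\backslash x)^{-1};g;(k'\backslash x))\big)\,;\,k'^{-1}.\tag{1}$$

An arrow $u:xy\to xy$ defines automorphisms $\nu_o$ of all contexts by $\nu_\varepsilon=1$, $\nu_x=1$ and $\nu_{op}=u[\nu_o/x,\nu_p/y]$. By induction, $\nu_{o[p/x]}=\nu_o[\nu_p/x]$. Therefore sending $g:o\to o'$ to $\nu_o;g;\nu_{o'}^{-1}$ is an automorphism of $\mathcal G$. We call such automorphisms *inner*.

### 3.2 Terms

The terms over $\mathcal G$ are generated by the rules
$$\frac{}{x\vdash x}\qquad\frac{o\vdash M\quad p\vdash N}{op\vdash M\,N}\qquad\frac{ox\vdash M}{o\vdash\lambda x.M}\qquad\frac{g:o\to p\quad p\vdash M}{o\vdash[g]M}.$$
An arrow $[g]$, like a binder, extends as far to the right as possible. Substitution of $p\vdash N$ for $x$ is defined as usual, with $([g]M)[N/x]=[g[p/x]]\,(M[N/x])$.

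As in [Has21], *structural equivalence* $\equiv$ is the congruence generated by
$$[1]M\equiv M,\qquad[g][h]M\equiv[g;h]M,$$
$$([g]M)([h]N)\equiv[g\otimes h](M\,N),\qquad[g]\lambda x.M\equiv\lambda x.[g\otimes x]M.$$
We obtain $\beta$-equality by adding $(\lambda x.M)N=M[N/x]$, and $\beta\eta$-equality by also adding $\lambda x.M\,x=M$.

**Lemma 3.2.** Substitution satisfies the usual commutation laws, and it respects $\equiv$, $\beta$ and $\beta\eta$ in both arguments. If $o\vdash M$, then
$$M[[h]N/x]\equiv[o[h/x]]\,(M[N/x]).$$

*Proof.* The commutation laws follow by induction from the operad axioms. Consequently, a substitution instance of any of the six axioms is again an instance of that axiom.

The displayed equation is proved by induction on $M$. Applications and abstractions use the last two structural axioms. For $M=[g]M'$ with $g:o\to o'$ and $h:p\to p'$, use
$$g[p/x]\,;\,o'[h/x]=g[h/x]=o[h/x]\,;\,g[p'/x].\qquad\square$$

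Let $\Lambda(\mathcal G)$ be the set of closed terms modulo $\beta$, with application. Let $P_{\mathcal G}(o)$ be the set of terms in context $o$ modulo $\beta\eta$, and put $\Lambda^\eta(\mathcal G)=P_{\mathcal G}(\varepsilon)$. A morphism $F:\mathcal G\to\mathcal H$ acts on the arrows in a term. This gives maps $\Lambda(F)$, $P(F)$ and $\Lambda^\eta(F)$.

### 3.3 Normal Forms

The *shape* $|M|$ is the ordinary linear term obtained by erasing all arrows. Every linear term is a shape, since the groupoids are connected. Let $w(M)$ be the context obtained from $|M|$ by erasing all binders and bound variables. For $o\vdash M$, define the *outer arrow* $\operatorname{out}M:o\to w(M)$ by
$$\operatorname{out}x=1,\qquad\operatorname{out}([g]M)=g;\operatorname{out}M,$$
$$\operatorname{out}(MN)=\operatorname{out}M\otimes\operatorname{out}N,\qquad\operatorname{out}(\lambda x.M)=(\operatorname{out}M)\backslash x.$$
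The *label* of a subterm $\lambda x.M$ is the arrow
$$(\operatorname{out}(\lambda x.M)\otimes x)^{-1};\operatorname{out}M\;:\;(w(M)\backslash x)\,x\to w(M).$$
Deleting $x$ from it gives an identity.

**Proposition 3.3.**

1. An $\equiv$-class is determined by its shape, its outer arrow and its labels. All choices of these data occur, subject only to the condition just stated on labels.
2. Each $\beta$-class contains exactly one $\equiv$-class of $\beta$-normal shape.
3. Each $\beta\eta$-class contains exactly one $\equiv$-class of $\beta$-normal shape in which no $\eta$-redex of the shape has an identity label.

The proof is in Appendix A.

Write $M\sim N$ if $N=[h]M$ for some arrow $h$, and call the classes *orbits*. By Lemma 3.2, substitution is well defined on orbits. On terms with at most one free variable, $\sim$ is equality.

**Corollary 3.4.** The following hold modulo $\beta$ and modulo $\beta\eta$.

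1. If $[g]M=[h]M$, then $g=h$.
2. If $[g]\,y\,N_1\cdots N_n=[g']\,y'\,N'_1\cdots N'_{n'}$ with $y,y'$ variables, then $y=y'$, $n=n'$ and $N_i\sim N_i'$ for all $i$.

*Proof.* Prefixing an arrow to a normal form changes only its outer arrow, which proves (1). For (2), normalize the arguments. Both sides are then normal, so corresponding arguments have equal shapes and labels. They can differ only in their outer arrows. $\square$

### 3.4 Proper Combinators

For an arrow $g:\ell\to t$ whose source is a comb $\ell=x_1\cdots x_n$, put
$$\langle g\rangle=\lambda x_1\dots x_n.\,[g]\,t.$$
We call these terms *proper combinators*. Since $\langle g\rangle x_1\cdots x_n=[g]t$, the map $g\mapsto\langle g\rangle$ is injective for fixed $\ell$ and $t$. By the structural axioms, the $\langle g\rangle$ are exactly the closed terms of shape $\lambda\vec x.t$. For closed $Z_i$ we have
$$\langle g\rangle\,Z_1\cdots Z_n=t[\vec Z/\vec x].\tag{2}$$

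For closed $X,Y$ define
$$\mathbf I=\lambda x.x,\qquad X\circ Y=\lambda x.X(Yx),\qquad X^+=\lambda xy.X(xy),\qquad X^\bullet=\lambda x.xX.$$
Every arrow $a:xyz\to x(yz)$ satisfies $\langle a\rangle XY=X\circ Y$. If $a\backslash x=1$, it also satisfies $\langle a\rangle X=X^+$. Such an $a$ exists by (1). We fix one and put $\mathbf B=\langle a\rangle$. We also fix an arrow $c:xy\to yx$, so that $X^\bullet=\langle c\rangle X$.

The following rules are direct $\beta$-reductions. In each of them $h:\ell\to t$, and $x_1$ is the first variable of $\ell$.

- **(R1)** If $\ell=x_1y_2\cdots y_k$ and $g:x_1\cdots x_n\to x_1t_2\cdots t_k$, then $\langle g\rangle\circ\langle h\rangle=\langle g;h[t_2/y_2,\dots,t_k/y_k]\rangle$.
- **(R2)** $\langle h\rangle^+=\langle h[xy/x_1]\rangle$.
- **(R3)** If $x_1$ occurs in function position in $t$, then $\langle h\rangle\,\mathbf I=\langle h\backslash x_1\rangle$.
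- **(R4)** $\langle\ell y\rangle\circ\langle h\rangle=\langle h\otimes y\rangle$.

**Lemma 3.5.** The proper combinators of $\beta\eta$-normal shape generate $\Lambda(\mathcal G)$ under application.

*Proof.* We first show, by induction on $M$, that every closed term $\lambda\vec x.[g]M$ is generated by proper combinators. A variable gives $\mathbf I$. If $M$ begins with an arrow or an abstraction, apply a structural axiom and the induction hypothesis.

Let $M=M_1M_2$, where $M_1$ and $M_2$ have free variables $\vec y$ and $\vec z$. Choose arrows $h_1,h_2$ such that $X_1=\lambda\vec y.[h_1]M_1$ and $X_2=\lambda\vec z.[h_2]M_2$ are closed terms. Then
$$[g]M=[k]\,(X_1\vec y)(X_2\vec z),\qquad k=g;(h_1\otimes h_2)^{-1}.$$
Using (1) twice, lift $k$ to $\tilde k:f_1f_2x_1\cdots x_n\to(f_1\vec y)(f_2\vec z)$. We get $\lambda\vec x.[g]M=\langle\tilde k\rangle X_1X_2$.

Finally, let $g:x_1\cdots x_n\to t$ with $n\ge2$. Lift it to $\tilde g:fx_1\cdots x_n\to f\,t$. Then $\langle g\rangle=\langle\tilde g\rangle\mathbf I$ by (R3), and the shapes $\lambda f\vec x.f\,t$ and $\lambda x.x$ are $\beta\eta$-normal. $\square$

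## 4 Reconstruction Modulo $\beta$

### 4.1 Closed Instances of Linear Terms

**Lemma 4.1.** Let $M,N$ be ordinary linear terms with the same free variables. If they are $\beta\eta$-equal under every substitution of closed linear terms, then $M=_{\beta\eta}N$.

*Proof.* By induction on the number of free variables, we may assume that $M[Z/x]=_{\beta\eta}N[Z/x]$ for one free variable $x$ and all closed $Z$. Take $M$ and $N$ in $\beta\eta$-normal form. Let $K$ exceed their sizes, and let $Z=\lambda u_1\dots u_Kv.\,v\,u_1\cdots u_K$.

Write $M=C[x\,M_1\cdots M_m]$ with the hole not in function position. Then $M[Z/x]$ reduces to
$$C[\lambda u_{m+1}\dots u_Kv.\,v\,M_1\cdots M_m\,u_{m+1}\cdots u_K].$$
This term is $\beta\eta$-normal, and $v$ is its only variable with $K$ arguments. Removing the binder of $v$ and renaming $v$ to $x$ gives an $\eta$-expansion of $M$. The same procedure recovers $N$ from the normal form of $N[Z/x]$. Hence $M=N$. $\square$

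### 4.2 From Proper Combinators to Operad Morphisms

The next proposition is stated so that it also applies in Section 5.

**Proposition 4.2.** Let $\psi:\Lambda(\mathcal G)\to A$ and $\iota:\Lambda(\mathcal H)\to A$ be homomorphisms of applicative structures. Suppose that for every arrow $g:\ell\to t$ of $\mathcal G$ with $\ell$ a comb, there is exactly one arrow $Fg:\ell\to t$ of $\mathcal H$ with $\psi\langle g\rangle=\iota\langle Fg\rangle$. Then $F$ extends uniquely to a morphism $\mathcal G\to\mathcal H$, and $\psi=\iota\,\Lambda(F)$.

*Proof.* Write $X\rightsquigarrow X'$ if $\psi X=\iota X'$. This relation is compatible with application, and $\mathbf I\rightsquigarrow\mathbf I$. Since $\mathbf B\rightsquigarrow\langle Fa\rangle$, it is also compatible with $\circ$. The assignment $F$ commutes with renaming, because $\langle g\rangle$ is invariant under renaming.

*Functoriality.* Let $g:\ell\to\ell'$ and $h:\ell'\to t$, where $\ell$ and $\ell'$ are combs. If they have the same first variable, (R1) gives
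$$F(g;h)=Fg;Fh.\tag{3}$$
In particular, $F$ preserves the identities of combs. By (R3), $F$ commutes with deleting the first variable of the source whenever that variable is in function position in the target.

For arbitrary combs $\ell,\ell'$, put a fresh variable $f$ at the head of both. Lift $g$ to an arrow between the two longer combs, and lift $h$ to an arrow with target $f\,t$. Apply (3) to the lifts and delete $f$. This proves (3) in general.

Every arrow between nonempty contexts has the form $h^{-1};h'$, where $h$ and $h'$ start at a comb that we may choose freely. By (3), the formula $F(h^{-1};h')=(Fh)^{-1};Fh'$ is independent of the choices. It is the unique extension of $F$ to a functor.

*Substitution of contexts.* We have $\langle xy\rangle=\mathbf B\,\mathbf I\rightsquigarrow\langle Fa\rangle\mathbf I=\langle Fa\backslash x\rangle$. As $F$ preserves identities, $Fa\backslash x=1$. So $\rightsquigarrow$ is compatible with $(-)^+$. By (R2), $F(h[xy/z])=(Fh)[xy/z]$ when $h$ starts at a comb beginning with $z$. By functoriality this holds for all $h$. Iterating gives
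$$F(h[t/z])=(Fh)[t/z]\qquad\text{for every nonempty context }t.\tag{4}$$

*Substitution of arrows.* By (R4) and functoriality, $F(h\otimes z)=Fh\otimes z$ for every $h:p\to p'$. Functoriality of substitution in $c:xy\to yx$ gives
$$(x\otimes h)\,;\,c[p'/y]=c[p/y]\,;\,(h\otimes x).$$
Apply $F$, use (4), and compare with the same identity for $Fc$ and $Fh$. This yields $F(x\otimes h)=x\otimes Fh$.

By (4) and induction on $o$, we obtain $F(o[h/x])=o[Fh/x]$. For $g:o\to o'$ we have $g[h/x]=g[p/x];o'[h/x]$. Hence $F(g[h/x])=(Fg)[Fh/x]$ whenever $p$ is nonempty.

*Deletion.* By (R3) and functoriality, $F(g\backslash y)=Fg\backslash y$ when $y$ is in function position in both the source and the target of $g$. Suppose that $y$ is an argument in a context $o=o_1[ty/z]$. The arrow $e=o_1[c[t/x]/z]$ moves $y$ into function position, and $Fe=o_1[(Fc)[t/x]/z]$. Both $e\backslash y$ and $Fe\backslash y$ are identities, because $c\backslash y$ and $Fc\backslash y$ involve only one variable. Composing $g$ with such arrows and their inverses reduces the general case to the first one. The case where $y$ is the only variable is trivial.

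So $F$ is a morphism. The homomorphisms $\psi$ and $\iota\Lambda(F)$ agree on proper combinators, and hence everywhere by Lemma 3.5. $\square$

### 4.3 The Reconstruction Theorem

**Theorem 4.3.** The map $F\mapsto\Lambda(F)$ is a bijection from the isomorphisms of exchange operads $\mathcal G\to\mathcal H$ to the isomorphisms of applicative structures $\Lambda(\mathcal G)\to\Lambda(\mathcal H)$.

*Proof.* Let $\varphi:\Lambda(\mathcal G)\to\Lambda(\mathcal H)$ be an isomorphism. In this proof, $|X|$ denotes the $\beta$-normal shape of $X$. We claim that $|\varphi X|=|X|$ for all $X$.

Let $S$ be the set of those $X$ for which $|\varphi X|$ $\eta$-reduces to $|X|$ in zero or more steps. The $\beta$- and $\eta$-reduction relations commute [Bar84, §3.3], and $\eta$-reducts of $\beta$-normal terms are $\beta$-normal. So if $M$ $\eta$-reduces to $N$, the $\beta$-normal form of $M$ $\eta$-reduces to that of $N$. It follows that $S$ is closed under application.

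Since $\varphi$ is onto, $\varphi\langle g\rangle$ satisfies (2) for all $Z_i\in\Lambda(\mathcal H)$. Lemma 4.1 then gives $|\varphi\langle g\rangle|=_{\beta\eta}\lambda\vec x.t$. If the right-hand side is $\beta\eta$-normal, confluence shows that $\langle g\rangle\in S$. By Lemma 3.5, $S=\Lambda(\mathcal G)$.

The same argument applies to $\varphi^{-1}$. Thus $|X|$ and $|\varphi X|$ $\eta$-reduce to each other, which proves the claim.

In particular, each $\varphi\langle g\rangle$ is a proper combinator of the same shape as $\langle g\rangle$. Proposition 4.2 with $\iota=\mathrm{id}$ gives a unique $F$ with $\varphi=\Lambda(F)$. The morphism obtained from $\varphi^{-1}$ is inverse to $F$, by uniqueness. $\square$

## 5 Reconstruction of Internal Operads

In this section, equality means $\beta\eta$-equality and shapes are taken up to $\beta\eta$. We put $P=P_{\mathcal H}$ and $A=\Lambda^\eta(\mathcal H)$. The symbol $[\cdot]$ stands for an arrow that need not be named.

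Suppose that the shape of $M$ has $\beta\eta$-normal form $\lambda\vec x.\,y\,S_1\cdots S_p$. The normal form of $M$ is a term over an $\eta$-expansion of it, so
$$M=\lambda\vec x\,z_1\dots z_k.\,[\cdot]\,y\,N_1\cdots N_p\,U_1\cdots U_k,\tag{5}$$
where $N_i$ has shape $S_i$ and $U_j$ has shape $z_j$.

### 5.1 Changing the Application

**Lemma 5.1.** Let $M=[\cdot]\,y\,N_1\cdots N_n$ and $M'=[\cdot]\,y\,N'_1\cdots N'_{n'}$. If $M[Z/y]=M'[Z/y]$ for all closed $Z$, then $n=n'$ and $N_i\sim N'_i$ for all $i$.

*Proof.* Take $K\ge n,n'$ and $Z=\lambda u_1\dots u_Kv.\,[\cdot]\,v\,u_1\cdots u_K$. Apply both sides to fresh variables $z_1,\dots,z_{K+1}$. The first result has head $z_{K-n+1}$, and its arguments begin with $N_1,\dots,N_n$. The second has the corresponding form. Now use Corollary 3.4. $\square$

An *application* on $P$ is a term $x\ast y\in P(xy)$ such that $X\ast Y=X\,Y$ for all closed $X,Y$. Here $M\ast N$ denotes the result of substituting $M$ and $N$ for $x$ and $y$. Like ordinary application, $\ast$ associates to the left.

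**Lemma 5.2.** Every application has the form
$$x\ast y=\lambda\vec u.\,[r]\,x\,W(y)\,\vec u,\qquad W(y)=\lambda\vec v.\,[r_0]\,y\,\vec v,$$
where $W(Y)=Y$ for all closed $Y$. The map $M\mapsto M\ast x$ is a bijection $P(o)\to P(ox)$.

*Proof.* By Lemma 4.1, $x\ast y$ has shape $xy$. By (5), it equals $\lambda\vec u.[r]\,x\,W(y)\,\vec V$, where $W(y)$ has shape $y$ and $V_j$ has shape $u_j$.

For closed $Y$, apply Lemma 5.1 to $(x\ast Y)\vec u$ and $x\,Y\vec u$. This gives $V_j=u_j$ and $W(Y)=Y$. The same argument, applied to $W(y)\vec v$ and $y\,\vec v$, gives the stated form of $W$.

Replacing $r_0$ by its inverse gives an inverse $W^{-1}$ of $W$ under substitution. The map $M\mapsto M\ast x$ is a composite of four bijections: apply $M$ to $x\vec u$, substitute $W(x)$ for $x$, act by $r$ with $o$ substituted for its first variable, and abstract $\vec u$. $\square$

Write $\lambda^\ast x$ for the inverse of $M\mapsto M\ast x$. By uniqueness of inverses, $\lambda^\ast x$ commutes with substitution for other variables and satisfies the structural axiom for abstraction. The $\beta$- and $\eta$-rules hold for $\ast$ and $\lambda^\ast$ by construction.

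Hence we may replace application by $\ast$ and $\lambda$ by $\lambda^\ast$ throughout a term. This gives a well-defined map $\gamma_\ast:P\to P$ that commutes with substitution and with the action of arrows. Its restriction to closed terms is an endomorphism of $A$. For a nonempty context $t$, we write $t^\ast=\gamma_\ast(t)$.

### 5.2 Reading Off the Arguments

Call a closed term *regular* if it has the form
$$X=\lambda fx_1\dots x_m.\,[\cdot]\,f\,N_1\cdots N_n.$$
Regularity depends only on the shape. Terms with an arity in the sense of [Has23] are regular, but we also allow the arrow to involve $f$. Define the sequence of orbits
$$\operatorname{Arg}X=(N_1,\dots,N_n,x_{m+1},x_{m+2},\dots).$$
It is unchanged by $\eta$-expansion, so it is well defined by Corollary 3.4.

For two such sequences, let $\xi;\zeta$ be the sequence with components $\zeta_i[\xi_1/x_1,\xi_2/x_2,\dots]$. Let $\xi^+$ be obtained by raising all variable indices in $\xi$ by one and putting $x_1$ in front. Put $\mathrm{id}=(x_1,x_2,\dots)$. Direct reduction gives
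$$\operatorname{Arg}(X\circ Y)=\operatorname{Arg}X;\operatorname{Arg}Y,\qquad\operatorname{Arg}(X^+)=(\operatorname{Arg}X)^+.$$
Lemma 5.1 gives the following test for regular $X,X'$:
$$XZ=X'Z\ \text{ for all closed }Z\quad\Longrightarrow\quad\operatorname{Arg}X=\operatorname{Arg}X'.\tag{6}$$

Call a homomorphism $\varphi:\Lambda^\eta(\mathcal G)\to A$ *admissible* if, for all $Z,Z_i\in A$,

- **(A1)** $\varphi\langle g\rangle\,Z_1\cdots Z_n=t[\vec Z/\vec x]$ for every $g:x_1\cdots x_n\to t$;
- **(A2)** $\varphi\langle g\rangle\,Z=Z$ for every $g:xy\to xy$.

Both equations hold for the identity of $\Lambda^\eta(\mathcal G)$, so every isomorphism is admissible.

**Proposition 5.3.** Every admissible $\varphi$ equals $\gamma_\ast\,\Lambda^\eta(F)$ for some application $\ast$ and some morphism $F:\mathcal G\to\mathcal H$.

*Proof.* By (A1) and Lemma 4.1, $\varphi$ preserves the shapes of proper combinators. By Lemma 3.5, it preserves all shapes. We may therefore put $\alpha(X)=\operatorname{Arg}(\varphi X)$ for regular $X$. From (A1), (A2) and (6) we get
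$$\alpha(\mathbf I)=\mathrm{id},\qquad\alpha(X^\bullet)=(\varphi X,x_1,x_2,\dots),\qquad\alpha\langle g\rangle=\mathrm{id}\ \text{ for }g:xy\to xy.\tag{7}$$

*Step 1: the image of $\mathbf B$.* Put $\mathbf B'=\varphi\mathbf B$. By (5),
$$\mathbf B'=\lambda fxy\vec z.\,[\cdot]\,f\,Q\,\vec U,\qquad Q\in P(xy).$$
For closed $X,Y$, (A1) lets us apply Lemma 5.1 to $\mathbf B'fXY\vec z$ and $f(XY)\vec z$. We obtain $U_j=z_j$ and $Q[X/x,Y/y]=XY$. So $x\ast y:=Q$ is an application. Write it as in Lemma 5.2.

Let $X=\lambda f\vec x.[\cdot]\,f\,\vec N$ be a regular element of $A$. After enough $\eta$-expansion of $X$ and $\mathbf B'$, reduction gives
$$\mathbf B'X=\lambda xy\vec x.\,[\cdot]\,x\,W(y)\,\vec N.$$
Take $X=\varphi\mathbf I$. Since $\mathbf B\,\mathbf I=\mathbf I$, the first component of $\alpha(\mathbf I)$ is $W(x_1)$. So $W(y)=y$ by (7).

The displayed formula now shows that $\operatorname{Arg}(\mathbf B'X)=(\operatorname{Arg}X)^+$. Applying it to a regular $Y$ shows that $\operatorname{Arg}(\mathbf B'XY)=\operatorname{Arg}X;\operatorname{Arg}Y$. Thus, for regular $X,Y\in\Lambda^\eta(\mathcal G)$,
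$$\alpha(X^+)=\alpha(X)^+,\qquad\alpha(X\circ Y)=\alpha(X);\alpha(Y),\qquad\alpha(\mathbf B)=(x_1\ast x_2,x_3,x_4,\dots).\tag{8}$$

*Step 2: permutations.* Let $k:fx_1\cdots x_n\to fx_{\pi(1)}\cdots x_{\pi(n)}$ for a permutation $\pi$. We claim that
$$\alpha\langle k\rangle=(x_{\pi(1)},\dots,x_{\pi(n)},x_{n+1},\dots).\tag{9}$$
Fix a position $i$. Since $\langle k\rangle=\langle k\otimes y\rangle$, we may enlarge $n$ and assume that $i\le n$. As $\varphi$ preserves shapes, the $i$-th component is a term $D(x_{\pi(i)})$ with one free variable.

Let $E_j=\lambda fx.\,f\,\mathbf I\cdots\mathbf I\,x\,\mathbf I\cdots\mathbf I$, with $n$ arguments and $x$ in position $j$. This term is a $\circ$-composite of copies of $\mathbf I^\bullet$ and $(\mathbf I^\bullet)^+$. By (7) and (8), the $j$-th component of $\alpha(E_j)$ is $x_1$.

Reduction deletes from $k$ all variables except $f$ and $x_{\pi(i)}$. This gives
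$$E_{\pi(i)}\circ\langle k\rangle=\langle k'\rangle\circ E_i$$
for some $k':fx\to fx$. Apply $\alpha$, use (7) and (8), and compare the $i$-th components. The result is $D(x_1)=x_1$, which proves (9).

*Step 3: arbitrary proper combinators.* Let $g:x_1\cdots x_n\to t$, and let $x_{\pi(1)},\dots,x_{\pi(n)}$ be the variables of $t$ from left to right. With $n$ copies of $\mathbf B$, we have
$$\langle g\rangle^\bullet\circ\mathbf B\circ\dots\circ\mathbf B=\lambda f\vec x.\,[\cdot]\,f\,(\langle g\rangle\vec x)=\lambda f\vec x.\,[\cdot]\,f\,t.$$
Each of $\mathbf B,\mathbf B^+,\mathbf B^{++},\dots$ applies one argument to the next. Following the bracketing of $t$, we find a $\circ$-composite $T$ of these terms with
$$T=\lambda fx_{\pi(1)}\dots x_{\pi(n)}.\,[\cdot]\,f\,t.$$
For $n=1$, take $T=\mathbf I$. By (R1), there is an arrow $k$ as in Step 2 such that
$$\langle g\rangle^\bullet\circ\mathbf B\circ\dots\circ\mathbf B=\langle k\rangle\circ T.$$
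Apply $\alpha$ and compute the first components by (7), (8) and (9). This gives
$$\varphi\langle g\rangle\ast x_1\ast\dots\ast x_n\ \sim\ t^\ast.$$

*Step 4: the morphism.* By Step 3 and Corollary 3.4, there is a unique $h:x_1\cdots x_n\to t$ for which the left-hand side equals $[h]t^\ast$. Equivalently, $\varphi\langle g\rangle=\gamma_\ast\langle h\rangle$. Now apply Proposition 4.2, where $\psi$ and $\iota$ are the composites of the quotient maps $\Lambda\to\Lambda^\eta$ with $\varphi$ and $\gamma_\ast$. $\square$

### 5.3 Uniqueness

**Proposition 5.4.** If $\gamma_\ast\Lambda^\eta(F)=\gamma_{\ast'}\Lambda^\eta(F')$, then $F$ and $F'$ differ by an inner automorphism of $\mathcal H$.

*Proof.* Call an application *plain* if it has the form $\lambda\vec u.[\cdot]\,x\,y\,\vec u$. We first reduce to the case of plain applications.

Let $W$ be as in Lemma 5.2. Define $\kappa(M)$ by substituting $W^{-1}(x)$ for every free variable $x$ of $M$ and then applying $W$ to the result. The map $\kappa$ fixes variables and closed terms, and it commutes with substitution and with arrows. Therefore $\kappa(x\ast y)$ is an application, and it induces the same endomorphism of $A$ as $\ast$ does.

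For a long enough list of variables $\vec z$, we have $W^{\pm1}(M)\,\vec z\sim M\vec z$. Hence
$$\kappa(x\ast y)\,\vec z\sim W^{-1}(x)\,y\,\vec z\sim x\,y\,\vec z.$$
So $\kappa(x\ast y)$ is plain, and we may assume that $\ast$ and $\ast'$ are plain.

Let $\varphi$ be the common homomorphism. For $g:\ell\to t$ with $\ell=x_1\cdots x_n$, we have
$$\varphi\langle g\rangle\ast x_1\ast\dots\ast x_n=[Fg]\,t^\ast.\tag{10}$$
Take $g=a$ and apply both sides to a long list $\vec z$. Plainness gives
$$\varphi(\mathbf B)\,f\,x\,y\,\vec z\sim f\,(x\ast y)\,\vec z.$$
By Corollary 3.4, $\varphi$ determines the orbit of $x\ast y$. Hence $x\ast'y=[u](x\ast y)$ for some $u:xy\to xy$.

Let $\nu$ be the family defined by $u$ in Section 3.1. By Lemma 3.2 and induction, $t^{\ast'}=[\nu_t]\,t^\ast$. In the same way, the left-hand side of (10) is multiplied by $\nu_\ell$ when $\ast$ is replaced by $\ast'$. Comparing the two versions of (10) gives $\nu_\ell;Fg=F'g;\nu_t$. Arrows starting at combs generate the groupoids, so the claim follows. $\square$

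A *morphism of operads of terms over $F:\mathcal G\to\mathcal H$* is a family of maps $\Phi:P_{\mathcal G}(o)\to P_{\mathcal H}(o)$ that preserves variables, renaming and substitution, and satisfies $\Phi([g]M)=[Fg]\Phi(M)$. It need not preserve the term $x\,y$.

If $x\ast y:=\Phi(x\,y)$ is an application, then $\Phi=\gamma_\ast P(F)$. This follows by induction on terms, using $\Phi(\lambda x.M)\ast x=\Phi(M)$.

**Theorem 5.5.** Every isomorphism of applicative structures $\varphi:\Lambda^\eta(\mathcal G)\to\Lambda^\eta(\mathcal H)$ extends to an isomorphism of operads of terms over an isomorphism $F:\mathcal G\to\mathcal H$. The map $\varphi$ determines $F$ up to an inner automorphism.

*Proof.* Proposition 5.3 gives an extension $\Phi=\gamma_\ast P(F)$. For any extension $\Phi$ of a surjective homomorphism, $\Phi(xy)$ is an application. So Proposition 5.4 gives the uniqueness of $F$.

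Let $\Phi'$, over $F'$, extend $\varphi^{-1}$. The composites $\Phi'\Phi$ and $\Phi\Phi'$ extend identity maps, so $F'F$ and $FF'$ are inner. Thus $F$ is invertible.

For closed $X$ we have $\Phi(X\,x_1\cdots x_n)=\varphi X\ast x_1\ast\dots\ast x_n$. By Lemma 5.2, $\Phi$ is therefore bijective in the context $x_1\cdots x_n$. Acting by arrows shows that it is bijective in every context. $\square$

Call an automorphism of $\Lambda^\eta(\mathcal H)$ a *gauge automorphism* if it extends to an automorphism of $P$ over the identity of $\mathcal H$. Such automorphisms can be nontrivial.

**Example 5.6.** Let $u:yv\to yv$ be a non-identity arrow, such as a full twist of two strands. Put $J^{\pm1}(y)=\lambda v.[u^{\pm1}]\,y\,v$. Then $x\ast y=x\,J(y)$ is an application.

Since $J(y)\ast v=[u](y\ast v)$, the map $\gamma_\ast$ fixes $J(y)$ and hence $J^{-1}(y)$. The same holds for the map defined by the application $x\,J^{-1}(y)$. The two maps are therefore mutually inverse. They are nontrivial, because
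$$\gamma_\ast(\mathbf I)=\lambda yv.[u^{-1}]\,y\,v\ne\mathbf I.$$

## 6 Variations

### 6.1 Braids and Chord Diagrams

An arrow $o\to o'$ of $\mathsf{PaB}$ is a braid joining each variable of $o$ to the same variable of $o'$. Substitution is cabling. We take $a$ to be the trivial braid and $c$ the positive crossing.

Forgetting brackets maps the calculus over $\mathsf{PaB}$ to the calculus of [Has21]. The proof of Proposition 3.3 applies unchanged to unbracketed contexts, and it gives the same normal forms for closed terms. So the two calculi have the same term algebras. In this case Proposition 3.3 is Artin's combing: a closed braided term is a linear term with an element of a free group attached to each abstraction.

The map $M\mapsto\lambda f\vec x.\,f\,M=(\lambda\vec x.M)^\bullet\circ\mathbf B\circ\dots\circ\mathbf B$ identifies $P_{\mathsf{PaB}}$ with the internal operad of $\Lambda^\eta(\mathsf{PaB})$ defined in [Has23]. The same holds for the completions below.

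We use three further exchange operads.

- $\widehat{\mathsf{PaB}}$ is the profinite completion of $\mathsf{PaB}$.
- $\mathsf{PaB}_{\mathbb Q}$ is its Malcev completion over $\mathbb Q$.
- In $\mathsf{PaCD}$, every hom-set on $n$ variables is $\exp\widehat{\mathfrak t}_n$. Here $\widehat{\mathfrak t}_n$ is the degree completion of the rational Lie algebra with generators $t_{ij}=t_{ji}$ and relations $[t_{ij},t_{kl}]=0$ and $[t_{ij},t_{ik}+t_{jk}]=0$, for distinct indices. Substitution for a variable replaces a chord ending there by the sum of the chords ending on the new variables.

We need the following published results.

**(F1)** Morphisms $\mathsf{PaB}\to\mathcal H$ correspond to pairs of arrows $xyz\to x(yz)$ and $xy\to yx$ satisfying the unit, pentagon and hexagon conditions [Fre17, Theorem 6.2.4]. For $\mathcal H=\widehat{\mathsf{PaB}}$, these are the elements of the profinite Grothendieck–Teichmüller monoid. For $\mathcal H=\mathsf{PaCD}$, they are the rational Drinfeld associators $(\mu,\Phi)$, with $\mu=0$ allowed [Dri90, BN98, Fre17, Hor17].

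**(F2)** The continuous automorphism groups of $\widehat{\mathsf{PaB}}$, $\mathsf{PaB}_{\mathbb Q}$ and $\mathsf{PaCD}$ are $\widehat{GT}$, $GT(\mathbb Q)$ and $GRT(\mathbb Q)$. The continuous isomorphisms $\mathsf{PaB}_{\mathbb Q}\to\mathsf{PaCD}$ are the rational associators with $\mu\ne0$, and these exist [Dri90, BN98, Fre17, Hor17]. The only endomorphisms of $\mathsf{PaB}$ are the identity and the mirror [Dri90, §4].

**(F3)** The group $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ embeds in $\widehat{GT}$ [Dri90, Iha94].

Some of these references omit arity zero. This makes no difference, since the pentagon forces the associator into the closed commutator subgroup, where every strand deletion is trivial.

**Lemma 6.1.** These four exchange operads have no nontrivial inner automorphisms. Every automorphism of $\widehat{\mathsf{PaB}}$ is continuous, and so is every isomorphism among $\mathsf{PaB}_{\mathbb Q}$ and $\mathsf{PaCD}$.

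*Proof.* The arrow $\nu_o$ is a power of the full twist, or of $\exp\sum_{i<j}t_{ij}$. In either case it commutes with all arrows.

Continuity can be checked on the automorphism groups of contexts. For $\widehat{\mathsf{PaB}}$, these are topologically finitely generated profinite groups. Their abstract automorphisms are continuous by the theorem of Nikolov and Segal [NS07].

In the rational cases, let $U$ be such a group and $(U_k)$ its closed lower central series. Choose $e_1,\dots,e_r$ spanning $U/U_2$. For each $j$, the map $(g_i)\mapsto\prod_i[g_i,e_i]$ induces a surjection $(U_j/U_{j+1})^r\to U_{j+1}/U_{j+2}$. Successive approximation then writes every element of $U_{k+1}$ as $\prod_i[g_i,e_i]$ with $g_i\in U_k$.

So $(U_k)$ is the abstract lower central series, and every isomorphism preserves it. On the nilpotent quotients, group homomorphisms are homomorphisms of rational Lie algebras by the Malcev correspondence. $\square$

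### 6.2 The Automorphism Groups

**Theorem 6.2.** The automorphism groups of the following applicative structures are:

| Exchange operad $\mathcal H$ | $\mathsf{PaB}$ | $\widehat{\mathsf{PaB}}$ | $\mathsf{PaB}_{\mathbb Q}$ | $\mathsf{PaCD}$ |
|---|---|---|---|---|
| $\operatorname{Aut}\Lambda(\mathcal H)$ | $\mathbb Z/2$ | $\widehat{GT}$ | $GT(\mathbb Q)$ | $GRT(\mathbb Q)$ |

In each case, $\operatorname{Aut}\Lambda^\eta(\mathcal H)$ is the semidirect product of the normal subgroup of gauge automorphisms by the group in the table. In particular, $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ acts faithfully on $\Lambda(\widehat{\mathsf{PaB}})$ and on $\Lambda^\eta(\widehat{\mathsf{PaB}})$.

The isomorphisms $\Lambda(\mathsf{PaB}_{\mathbb Q})\to\Lambda(\mathsf{PaCD})$ are in bijection with the rational Drinfeld associators with $\mu\neq0$.

*Proof.* The statements modulo $\beta$ follow from Theorem 4.3, Lemma 6.1 and (F2).

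Modulo $\beta\eta$, Theorem 5.5 and Lemma 6.1 assign a unique $F$ to each automorphism $\varphi$. Extensions compose, so $\varphi\mapsto F$ is a group homomorphism. It is split by $F\mapsto\Lambda^\eta(F)$, and its kernel consists of the gauge automorphisms. The statement on the Galois group follows from (F3). $\square$

The action is explicit. Let $(\chi,\mathsf f)\in\widehat{\mathbb Z}^\times\times\widehat F_2$ be an element of $\widehat{GT}$, and put $s=\mathsf f(\sigma_1^2,\sigma_2^2)$. Up to the convention for the order of products, this element acts by
$$\mathbf I\mapsto\mathbf I,\qquad\mathbf B\mapsto\lambda xyz.\,[s]\,x\,(y\,z),\qquad\mathbf C^\pm\mapsto\lambda xyz.\,[s\,\sigma_2^{\pm\chi}s^{-1}]\,x\,z\,y.$$

Pure braid groups embed in their Malcev completions [FR88]. By Proposition 3.3, every associator with $\mu\ne0$ therefore gives an injective homomorphism $\Lambda(\mathsf{PaB})\to\Lambda(\mathsf{PaCD})$, and likewise modulo $\beta\eta$. This is a Kontsevich integral for λ-terms. It commutes with application and separates inconvertible terms.

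### 6.3 The Completion as a Limit of Quotients

Call a congruence on $\Lambda(\mathsf{PaB})$ *finite over shapes* if it relates only elements of the same $\beta$-normal shape and has finitely many classes of each shape. The proof of Theorem 4.3 shows that this notion is invariant under isomorphisms of applicative structures.

**Proposition 6.3.** The algebra $\Lambda(\widehat{\mathsf{PaB}})$ is the inverse limit of the quotients of $\Lambda(\mathsf{PaB})$ by the congruences that are finite over shapes.

*Proof.* For a finite group $\Gamma$, let $N_\Gamma(o)$ be the intersection of the kernels of all homomorphisms $\operatorname{Aut}(o)\to\Gamma$. It has finite index, because pure braid groups are finitely generated. These subgroups are respected by every homomorphism between the groups $\operatorname{Aut}(o)$, and in particular by substitution.

Dividing by them gives exchange operads $\mathsf{PaB}_\Gamma$ with finite hom-sets and inverse limit $\widehat{\mathsf{PaB}}$. By Proposition 3.3, the algebras $\Lambda(\mathsf{PaB}_\Gamma)$ are quotients that are finite over shapes, and their inverse limit is $\Lambda(\widehat{\mathsf{PaB}})$.

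Now let $\theta$ be any congruence that is finite over shapes, and fix a shape $S$. It suffices to find $\Gamma$ whose congruence refines $\theta$ on the elements of shape $S$.

The first part of the proof of Lemma 3.5 writes each such element as one fixed applicative expression in proper combinators $\langle k_1\rangle,\dots,\langle k_r\rangle$. The arrows $k_i:\ell_i\to t_i$ are obtained from the labels and from fixed arrows by composition, inversion and substitution.

By (R1), the equivalence relation that $\theta$ induces on the arrows $\ell_i\to t_i$ is invariant under the transitive action of $\operatorname{Aut}(\ell_i)$. It has finitely many classes, so it is given by the cosets of a subgroup of finite index. Choose $\Gamma$ so that $N_\Gamma(\ell_i)$ lies in this subgroup for every $i$. $\square$

### 6.4 Solving the Extensionality Axioms

Hasegawa [Has23, §5.2] defines an extensional $\mathbf{BC^\pm I}$-algebra by the equations (2) for $\mathbf B,\mathbf C^\pm,\mathbf I$, the equation $\mathbf C^+XY=\mathbf C^-XY$, and finitely many closed equations valid in $\Lambda^\eta(\mathsf{PaB})$. He shows that every such algebra is the nullary part of a closed braided operad. The four combinators generate $\Lambda^\eta(\mathsf{PaB})$ [Has21, §3].

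**Corollary 6.4.** Let $\mathcal H$ be one of the four exchange operads above. The quadruples that make $\Lambda^\eta(\mathcal H)$ an extensional $\mathbf{BC^\pm I}$-algebra are exactly the images of $(\mathbf B,\mathbf C^+,\mathbf C^-,\mathbf I)$ under the maps $\gamma_\ast\Lambda^\eta(F)$, where $\ast$ is an application and $F:\mathsf{PaB}\to\mathcal H$ is a morphism. The quadruple determines $F$.

Thus, up to the choice of $\ast$, the solutions of the axioms are:

- the standard one and its mirror, for $\mathsf{PaB}$;
- the elements of the profinite Grothendieck–Teichmüller monoid, for $\widehat{\mathsf{PaB}}$;
- the rational Drinfeld associators, with $\mu=0$ allowed, for $\mathsf{PaCD}$.

*Proof.* Given a solution, interpret braided terms in its internal operad. This gives the unique homomorphism $\varphi:\Lambda^\eta(\mathsf{PaB})\to\Lambda^\eta(\mathcal H)$ with the prescribed values on the four combinators.

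The equations $\langle g\rangle\vec x=[g]t$ and, for $g:xy\to xy$, $\langle g\rangle x=\lambda y.[g]\,x\,y$ hold in that operad. Substituting nullary operations gives (A1) and (A2). Propositions 5.3 and 5.4, with Lemma 6.1, now give $\ast$ and a unique $F$.

Conversely, the homomorphism $\gamma_\ast\Lambda^\eta(F)$ preserves the closed axioms. The images of the combinators satisfy (2), because $\ast$ agrees with application on closed terms. The images of $\mathbf C^+$ and $\mathbf C^-$ both send closed $X,Y$ to $\lambda^\ast z.\,X\ast z\ast Y$. The final list follows from (F1) and (F2). $\square$

## 7 Conclusion and Future Work

Polynomial functions on a braided term algebra do not detect braids, but the algebra itself does. Its application determines the exchange rules and, in the extensional case, the internal operad. The remaining freedom consists of Drinfeld's symmetries of braids and, in the presence of $\eta$, the choice of the open term that represents application.

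Three problems are left open. First, we have identified the gauge automorphisms as a subgroup but have not described its structure. Second, Definition 3.1 excludes automorphisms of a single variable, so it does not cover the twists of [HL24]; we do not know the automorphism groups of the free balanced and ribbon algebras. Third, our results concern term algebras. It would be useful to know which semantic models of the braided calculus determine their operads in the same way.

## Appendix A Proof of Proposition 3.3

### A.1 Structural Equivalence

The two sides of each structural axiom have the same shape and the same outer arrow. For the last axiom, this is the identity
$$((g\otimes x);\operatorname{out}M)\backslash x=g;(\operatorname{out}M\backslash x).$$
So using an axiom inside a term changes no label above or below the place where it is used. In the last axiom, the displayed abstraction also keeps its label, because $g\otimes x$ cancels in the defining formula. Hence the shape, the outer arrow and the labels are invariants of $\equiv$.

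Let $M^\flat$ be the shape of $M$ with each label inserted directly after its binder, omitting identity labels. It is a term in context $w(M)$. We claim that
$$M\equiv[\operatorname{out}M]\,M^\flat.$$
This follows by induction from the structural axioms. For an abstraction $\lambda x.N$ with label $l$, factor $\operatorname{out}N$ as $(\operatorname{out}(\lambda x.N)\otimes x);l$ and move the first factor outside the binder. We call $[\operatorname{out}M]M^\flat$ the *canonical term* of the class.

Conversely, insert any labels satisfying the deletion condition into a linear term. By induction, the result has identity outer arrow and exactly those labels. It can then be prefixed by any outer arrow. This proves (1).

### A.2 Confluence

A *redex* of an $\equiv$-class is a $\beta$-redex of its shape, or an $\eta$-redex of its shape with identity label. A term *displays* a redex if the corresponding subterm is literally $(\lambda x.M)N$ or $\lambda x.N\,x$. A subterm $\lambda x.N\,x$ always has identity label. The canonical term displays all redexes at once.

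We show that the class obtained by contracting a redex does not depend on the term that displays it. Let $R$ be the displayed subterm, and write $R'$ for its contractum. Put $k=\operatorname{out}R$. Then
$$R\equiv[k]R^\flat,\qquad R'\equiv[k]\,(R^\flat)'.$$
The second equivalence is immediate for an $\eta$-redex. For $R=(\lambda x.M)N$, let $l$ be the label of the abstraction, and put $k_1=\operatorname{out}(\lambda x.M)$ and $k_2=\operatorname{out}N$. Then $M\equiv[k_1\otimes x][l]M^\flat$ and $N\equiv[k_2]N^\flat$. Lemma 3.2 gives
$$M[N/x]\equiv[k_1\otimes k_2]\,\big(([l]M^\flat)[N^\flat/x]\big),$$
as required.

The structural steps that bring the term surrounding $[k]R^\flat$ into canonical form do not inspect $R^\flat$. They remain valid when $R^\flat$ is replaced by its contractum, which has the same context. So every contraction agrees, up to $\equiv$, with the corresponding contraction in the canonical term.

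Reduction on $\equiv$-classes is therefore well defined. It terminates, since each step makes the shape smaller.

To prove local confluence, contract two distinct redexes in the canonical term. The only overlaps are $(\lambda x.N\,x)\,M$ and $\lambda x.(\lambda y.M)\,x$, and in each of them the two results coincide. In all other cases, each redex remains displayed after the other is contracted. The two orders of contraction then agree by the commutation laws of Lemma 3.2.

Newman's lemma gives unique normal forms, both for $\beta$ and for $\beta\eta$. This proves (2) and (3). $\square$
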